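\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Qint}{Q_{\mathrm{int}}}
\newcommand{\Qext}{Q_{\mathrm{ext}}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A mean-value proof of the kinetic Harnack inequality]{A mean-value proof of the Harnack inequality for kinetic Fokker-Planck equations with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and self-contained proof of the Harnack inequality of Golse, Imbert, Mouhot and Vasseur, and of the H\"older estimate, for kinetic Fokker-Planck equations in divergence form with bounded measurable diffusion, drift and source. Both results follow from the energy estimate and from one differential inequality for averages against an explicit compactly supported kernel. The proof uses no Sobolev inequality or gain of integrability, no averaging lemma, no nonlinear iteration, no intermediate-value lemma, no covering lemma and no Bombieri--Giusti lemma. All constants are effective.
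\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Landau equation}\label{ss:landau}

The Landau equation with exponent $\gamma\in[-d,0]$ can be written
\[
\partial_t f+v\cdot\nabla_x f=\nabla_v\cdot(A[f]\nabla_v f)+B[f]\cdot\nabla_v f+c[f]f,
\]
where the coefficients are convolutions of $f\ge0$ in the velocity variable. Suppose that $f$ is bounded, that its densities of mass, energy and entropy are bounded above, and that its mass density stays away from zero. For $|v|<1$, the matrix $A[f]$ is then bounded and uniformly elliptic, $B[f]$ is bounded, and $|c[f]|\le C\|f\|_\infty^{|\gamma|/d}$; see \cite{dv,sil}. These assumptions give no continuity of the coefficients in $(x,t)$. The regularity of $f$ is therefore a question about linear equations with measurable coefficients.

\subsection{The question studied and its history}

The linear equation is
\begin{equation}\label{eq:main}
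\partial_t f+v\cdot\nabla_x f=\nabla_v\cdot(A\nabla_v f)+B\cdot\nabla_v f+s .
\end{equation}
Here $A$, $B$ and $s$ are measurable functions of $z=(x,v,t)\in\R^d\times\R^d\times\R$, the source $s$ is essentially bounded, and for two constants $0<\lambda\le\Lambda$,
\begin{equation}\label{eq:ell}
A\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A\xi|\le\Lambda|\xi|\quad(\xi\in\R^d),\qquad |B|\le\Lambda .
\end{equation}

Although the diffusion acts in $v$ alone, solutions are smooth when the coefficients are. This goes back to Kolmogorov \cite{kolm} and H\"ormander \cite{hor}. For elliptic and parabolic equations with measurable coefficients, H\"older continuity is due to De~Giorgi \cite{dg} and Nash \cite{nash}, and the Harnack inequality to Moser (see \cite{mo64}). For kinetic equations with measurable coefficients, local boundedness was proved by Pascucci and Polidoro \cite{pp} and H\"older continuity by Wang and Zhang \cite{wz09,wz11}. Golse, Imbert, Mouhot and Vasseur \cite{gimv} gave another proof of H\"older continuity and established the Harnack inequality. Our purpose is to prove their two main theorems by more elementary means.

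\subsection{Main results}

The group law and the cylinders attached to \eqref{eq:main} are
\[
z_0\circ z=(x_0+x+tv_0,\;v_0+v,\;t_0+t),\qquad
Q_r=B_{r^3}\times B_r\times(-r^2,0],\qquad Q_r(z_0)=z_0\circ Q_r .
\]
For a cylinder $Q$, let $H(Q)$ be the space of $u\in L^2(Q)$ with $\nabla_v u\in L^2(Q)$. A \emph{weak solution} in $Q$ is a function of $H(Q)$ which satisfies \eqref{eq:main} as a distribution in the interior of $Q$. This class contains the weak solutions of \cite{gimv}. We assume \eqref{eq:ell} throughout, and call a constant \emph{universal} if it depends only on $d,\lambda,\Lambda$. Suprema, infima and oscillations are essential ones.

\begin{theorem}[H\"older continuity]\label{thm:holder}
There is a universal $\alpha\in(0,1)$ with the following property. Let $0<r_1<r_0$, $\Qint=Q_{r_1}(z_0)$ and $\Qext=Q_{r_0}(z_0)$. Every weak solution $f$ of \eqref{eq:main} in $\Qext$ has a representative such that
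\[
\|f\|_{C^\alpha(\Qint)}\le C\big(\|f\|_{L^2(\Qext)}+\|s\|_{L^\infty(\Qext)}\big),
\qquad C=C(d,\lambda,\Lambda,\Qext,\Qint).
\]
\end{theorem}

\begin{theorem}[Harnack inequality]\label{thm:harnack}
Set $R=10^{-3}$, $z^-=(0,0,-\frac1{20})$, $Q^+=Q_R$ and $Q^-=Q_R(z^-)$. There is a universal $C$ such that every weak solution $f\ge0$ of \eqref{eq:main} in $Q_1$ satisfies
\[
\sup_{Q^-}f\le C\Big(\inf_{Q^+}f+\|s\|_{L^\infty(Q_1)}\Big).
\]
\end{theorem}

\begin{remark}
In the setting of Subsection~\ref{ss:landau}, apply Theorem~\ref{thm:holder} with $s=c[f]f$, $z_0=0$, $r_0=1$ and $r_1=2^{-1/3}$. It bounds the $C^\alpha$ norm of $f$ on $B_{1/2}\times B_{1/2}\times(-\frac12,0]$ by $C\big(\|f\|_{L^2(Q_1)}+\|f\|_\infty^{1+|\gamma|/d}\big)$, where $\alpha$ and $C$ depend on the bounds for the coefficients. This is the application to the Landau equation made in \cite{gimv}.
\end{remark}

\subsection{Comments and previously known results}

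The earlier proofs of Theorem~\ref{thm:harnack} known to us all rely on a gain of integrability, followed by the iteration of De~Giorgi or of Moser. The gain comes from velocity averaging \cite{gimv}, from Kolmogorov's fundamental solution \cite{pp,gm}, or from a Sobolev inequality proved with critical trajectories \cite{dmnz}. The proofs differ after this point.

The original one \cite{gimv} uses an intermediate-value lemma, obtained by compactness, and a chain of growing cylinders. Guerand and Imbert \cite{gi} use a weak Poincar\'e inequality and the ink-spots covering theorem. Guerand and Mouhot \cite{gm} pass through a Poincar\'e inequality, a quantitative intermediate-value lemma and a Vitali covering; their Poincar\'e inequality was later simplified in \cite{nz,adglmr}. Dietert, Mouhot, Niebel and Zacher \cite{dmnz} combine Moser iterations for positive and negative powers, a weak $L^1$ estimate for $\log f$ and the Bombieri--Giusti lemma. Dietert and Niebel \cite{dn} follow Nash when $B=0$ and $s=0$. Their argument is short, but it starts from the existence of the fundamental solution with rough coefficients and from its Gaussian upper bound, which rests on the local boundedness theorem. See also \cite{dh} and the expositions \cite{bm,imb}.

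Here we average the solution against an explicit kernel and differentiate in time. This gives two facts: a sub-solution exceeds its past average at scale $r$ by at most $O(r)$ in $L^2$, and the averages of a logarithm of the solution are almost increasing in time. The first fact yields local boundedness by a linear induction, which replaces both the gain of integrability and the nonlinear iteration. The second connects any small scale to the unit scale in one step, which replaces the chains of cylinders, the coverings and the Bombieri--Giusti lemma. No result from the literature on \eqref{eq:main} is used.

Several ideas are borrowed. The closest work is \cite{dmnz}. Our averages are a version of the kinetic mollification introduced there and developed in \cite{nie}; see Remark~\ref{rem:traj}. The quadratic term in the equation for $\log f$ is used as in \cite{dmnz,dn}, following \cite{mo64}. The quadratic form in our kernel is Kolmogorov's, and related profiles of Barenblatt type solve a nonlinear kinetic equation \cite{bcd}. In Section~\ref{sec:up}, the truncations are De~Giorgi's, the splitting into a bounded part and a small part recalls the proof of Nash's inequality, and raising the level by a multiple of the current excess on shrinking sets is in the spirit of Kilpel\"ainen and Mal\'y \cite{km}. Applying the upper bound to a truncated logarithm is the method of Moser \cite{mo60} and Kruzhkov \cite{kr}. It was combined with the positivity of a kernel in \cite{wz09,gi,dh}. The last step is a form of the growth argument of Landis and of Krylov and Safonov \cite{ks}, also used in \cite{gimv}, and we write it as an absorption in the manner of \cite{gg}. The devices in the two appendices are folklore.

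Our contribution is to replace the construction of trajectories by the identity \eqref{eq:cont}, and to deduce both theorems directly from the two facts above. We do not recover the sharp weak Harnack inequality or the optimal constants of \cite{dmnz}, nor the additional Sobolev and gradient estimates of \cite{gimv}.

\subsection{Plan of the paper}

Section~\ref{sec:mean} contains the kernel and the two mean-value estimates. Local boundedness is deduced in Section~\ref{sec:up}. Section~\ref{sec:holder} bounds the integral of a logarithm of the solution and proves Theorem~\ref{thm:holder}. Section~\ref{sec:harnack} transfers this bound to small cylinders and proves Theorem~\ref{thm:harnack}. Appendix~\ref{app:source} reduces both theorems to the case $s=0$, and Appendix~\ref{app:chain} justifies the chain rule.

\subsection{Notation}

\emph{In Sections~\ref{sec:mean}--\ref{sec:harnack} we take $s=0$.} We write
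\[
T=\partial_t+v\cdot\nabla_x,\qquad \cL u=Tu-\nabla_v\cdot(A\nabla_v u)-B\cdot\nabla_v u .
\]
A function $u\in H(Q)$ is a \emph{solution} if $\cL u=0$ and a \emph{sub-solution} if $\cL u\le0$, as distributions in the interior of $Q$. Unless stated otherwise, $c$ and $C$ are positive universal constants, and $X\lesssim Y$ means $X\le CY$. Averages are denoted by $\fint$, and $P_r=B_{r^3}\times B_r\times(-r^2,r^2)$.

We use three elementary facts. First, since $r^3+h^3+h^2r\le(r+h)^3$,
\begin{equation}\label{eq:triangle}
Q_r\circ Q_h\subset Q_{r+h},\qquad P_r\circ P_h\subset P_{r+h}.
\end{equation}
Second, left and right translations preserve Lebesgue measure and act continuously on $L^2(\R^{2d+1})$. Hence averages of the translates of an $L^2$ function, over sets shrinking to the origin, converge to that function in $L^2$. Third, left translations commute with $T$ and $\nabla_v$. If $u$ is a (sub-)solution in $Q_r(z_0)$ and $r\le1$, then $u(z_0\circ(r^3x,rv,r^2t))$ is a (sub-)solution in $Q_1$, for coefficients that still satisfy \eqref{eq:ell}. We call this \emph{rescaling}.

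\section{Local mean-value estimates}\label{sec:mean}

For $t\ne0$, of either sign, consider the exponent of Kolmogorov's Gaussian,
\begin{equation}\label{eq:q}
q(x,v,t)=\frac{|v|^2}{t}-\frac{3x\cdot v}{t^2}+\frac{3|x|^2}{t^3}
=\frac{|v|^2}{4t}+\frac{3}{t^3}\Big|x-\frac t2v\Big|^2
=\frac{3|x|^2}{4t^3}+\frac1t\Big|v-\frac{3x}{2t}\Big|^2 .
\end{equation}
Fix an even function $0\le\chi\in C_c^\infty((-\frac14,\frac14))$ which is positive on $[-\frac15,\frac15]$, and set
\[
\rho=t^{-2d}\chi(q)^2 .
\]
Since $|q(t|t|^{1/2}x,|t|^{1/2}v,t)|=q(x,v,1)$, the mass $\int\rho(x,v,t)\dd x\dd v$ does not depend on $t$. We normalise $\chi$ so that it equals $1$. By the last two expressions in \eqref{eq:q}, the support of $\rho$ at time $t$ is a compact subset of
\[
\Sigma_t=B_{|t|^{3/2}}\times B_{|t|^{1/2}}\times\{t\}.
\]
Clearly $\rho\lesssim t^{-2d}$. Conversely, for every $h>0$,
\begin{equation}\label{eq:lower}
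\rho\ge c\,h^{-4d}\qquad\text{if}\quad |x|\le h^3,\quad |v|\le h,\quad 8h^2\le|t|\le16h^2,
\end{equation}
because $|q|\le\frac18+\frac3{64}+\frac3{512}<\frac15$ on this set.

The mean of $u$ around $z$ at time lag $t$, and its past mean at scale $r$, are
\[
S_tu(z)=\int_{\R^{2d}}u\big(z\circ(y,w,t)\big)\,\rho(y,w,t)\dd y\dd w,
\qquad
M_ru(z)=\fint_{-r^2}^{-r^2/2}S_tu(z)\dd t .
\]
An open interval $I\subset(-1,1)\setminus\{0\}$ is \emph{admissible for $z$} if $z\circ\Sigma_t\subset Q_1$ for all $t\in I$. By \eqref{eq:triangle},
\begin{equation}\label{eq:adm}
z\circ\Sigma_t\subset Q_{1/2}\qquad\text{for } z\in Q_{1/4},\quad -\tfrac1{16}<t<0 .
\end{equation}

\begin{theorem}[Mean-value estimates]\label{thm:mean}
\leavevmode
\begin{enumerate}
\item[(i)] If $u\ge0$ is a sub-solution in $Q_1$ and $0<r\le\frac14$, then
\[
\|(u-M_ru)_+\|_{L^2(Q_{1/4})}\lesssim r\,\|u\|_{L^2(Q_1)} .
\]
\item[(ii)] If $g\in H(Q_1)$ satisfies $\cL g\ge\lambda|\nabla_vg|^2$ and $I$ is admissible for $z$, then
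\[
S_{t_1}g(z)\le S_{t_2}g(z)+C\,|\log(t_2/t_1)|\qquad\text{for almost all } t_1<t_2\text{ in } I .
\]
\end{enumerate}
\end{theorem}

\subsection{The local energy estimate}

We need the usual chain rule, which is proved by mollification in Appendix~\ref{app:chain}.

\begin{lemma}[Chain rule]\label{lem:chain}
Let $u$ take its values in a closed interval $J\subset\R$, and let $\Phi\in C^2(J)$ have a bounded second derivative. Suppose that $u$ is a solution, or that $u$ is a sub-solution and $\Phi'\ge0$. Then
\[
\cL\,\Phi(u)\le-\Phi''(u)\,A\nabla_vu\cdot\nabla_vu .
\]
Moreover, the positive part of a sub-solution is a sub-solution.
\end{lemma}

\begin{lemma}[Energy estimate]\label{lem:energy}
A sub-solution $u\ge0$ in $Q_1$ satisfies $\|\nabla_vu\|_{L^2(Q_{1/2})}\lesssim\|u\|_{L^2(Q_1)}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:chain} gives $\cL(u^2)\le-2\lambda|\nabla_vu|^2$. Fix $0\le\eta\in C_c^\infty(P_1)$ equal to $1$ on $P_{1/2}$. Let $\theta(t)\in[0,1]$ be smooth, non-increasing and zero near $t=0$. Testing against $\theta\eta^2$ and using $\theta'\le0$, we find
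\begin{align*}
2\lambda\int\theta\eta^2|\nabla_vu|^2
&\le\int\theta u^2\,T(\eta^2)+2\Lambda\int\theta\eta u|\nabla_vu|\,\big(2|\nabla_v\eta|+\eta\big)\\
&\le C\int_{Q_1}u^2+\lambda\int\theta\eta^2|\nabla_vu|^2 .
\end{align*}
Absorb the last term and let $\theta$ increase to $\mathbf 1_{t<0}$.
\end{proof}

\subsection{The time derivative of the means}

\begin{lemma}\label{lem:deriv}
Let $u\in H(Q_1)$ satisfy $\cL u\le-\kappa|\nabla_vu|^2$ with $\kappa\ge0$, and let $I$ be admissible for $z$. Set $G_t=(S_t|\nabla_vu|^2)^{1/2}$. Then, as distributions on $I$,
\begin{equation}\label{eq:deriv}
\frac{\mathrm d}{\mathrm dt}S_tu(z)\le C|t|^{-1/2}G_t(z)-\kappa\,G_t(z)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $b=\nabla_vq=2v/t-3x/t^2$. From \eqref{eq:q},
\[
Tq=-\frac{4|v|^2}{t^2}+\frac{12\,x\cdot v}{t^3}-\frac{9|x|^2}{t^4}=-|b|^2,
\qquad \nabla_v\cdot b=\frac{2d}t .
\]
Thus $T+b\cdot\nabla_v$ annihilates every function of $q$. It follows that $(T+b\cdot\nabla_v)\rho=-2d\rho/t$, that is,
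\begin{equation}\label{eq:cont}
T\rho+\nabla_v\cdot(\rho\,b)=0 .
\end{equation}

After a left translation, we may take $z=0$ and work in the open set $\bigcup_{t\in I}\Sigma_t$. Test the inequality for $u$ against $\theta(t)\rho$, where $0\le\theta\in C_c^\infty(I)$. By \eqref{eq:cont} we have $\int\theta u\,T\rho=\int\theta\rho\,b\cdot\nabla_vu$. Therefore, as distributions on $I$,
\[
\frac{\mathrm d}{\mathrm dt}\int u\rho\dd x\dd v
\le\int\Big(\rho\,(b+B)\cdot\nabla_vu-A\nabla_vu\cdot\nabla_v\rho\Big)\dd x\dd v-\kappa\,G_t^2 .
\]
On $\Sigma_t$ we have $|b|\le5|t|^{-1/2}$, and $\nabla_v\rho=2|t|^{-d}\chi'(q)\sqrt\rho\;b$. As $|t|<1$, the integrand on the right is at most $C|t|^{-d-1/2}\sqrt\rho\,|\nabla_vu|$. The $2d$-dimensional measure of $\Sigma_t$ is $Ct^{2d}$, so the Cauchy--Schwarz inequality gives \eqref{eq:deriv}.
\end{proof}

\begin{remark}\label{rem:traj}
The characteristics of \eqref{eq:cont} solve $\ddot x=2\dot x/t-3x/t^2$. For $t>0$ they are combinations of $t^{3/2}\cos(\frac{\sqrt3}2\log t)$ and $t^{3/2}\sin(\frac{\sqrt3}2\log t)$. Up to the frequency, these are the critical trajectories of \cite{dmnz}. We shall not need them.
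\end{remark}

\subsection{Mean-value estimates: proofs}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
For each $z$, the functions $S_tu(z)$ and $G_t(z)^2$ are locally integrable in $t\in I$. Hence \eqref{eq:deriv} can be integrated between almost any two times $t_1<t_2$.

For (ii), take $u=-g$ and $\kappa=\lambda$. The right-hand side of \eqref{eq:deriv} is at most $C^2/(4\lambda|t|)$, and we integrate.

For (i), take $\kappa=0$, $z\in Q_{1/4}$ and $I=(-r^2,0)$, which is admissible by \eqref{eq:adm}. Let $0<\eps\le r/2$. Integrate \eqref{eq:deriv} from $t_1$ to $t_2$, then average over $t_1\in(-r^2,-r^2/2)$ and $t_2\in(-\eps^2,-\eps^2/2)$. This gives
\[
M_\eps u(z)-M_ru(z)\le C\int_{-r^2}^0|t|^{-1/2}G_t(z)\dd t .
\]
Right translations preserve measure, so Fubini's theorem and \eqref{eq:adm} give $\|G_t\|_{L^2(Q_{1/4})}\le\|\nabla_vu\|_{L^2(Q_{1/2})}$. By Minkowski's inequality and Lemma~\ref{lem:energy},
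\[
\|(M_\eps u-M_ru)_+\|_{L^2(Q_{1/4})}\lesssim r\,\|u\|_{L^2(Q_1)} .
\]
Finally, $M_\eps u\to u$ in $L^2(Q_{1/4})$ as $\eps\to0$.
\end{proof}

\section{Local upper bounds for sub-solutions}\label{sec:up}

This section uses only part (i) of Theorem~\ref{thm:mean}. We measure the positive part of $u$ by
\[
[u]_Q=\Big(\fint_Qu_+^2\Big)^{1/2}.
\]

\begin{theorem}[Upper bound]\label{thm:up}
If $u$ is a sub-solution in $Q_h(z_0)$ and $h\le1$, then
\[
\sup_{Q_{h/2}(z_0)}u\lesssim[u]_{Q_h(z_0)} .
\]
\end{theorem}

\begin{proof}
By rescaling, we may work in $Q_1$.

\smallskip\noindent\textbf{One scale.}
For $0<r\le\frac14$, the bound $\rho\lesssim t^{-2d}$ gives $M_r(u_+)\le K[u]_{Q_1}$ on $Q_{1/4}$, with $K=Cr^{-4d-2}\ge1$. Hence $u-K[u]_{Q_1}\le u_+-M_r(u_+)$ on $Q_{1/4}$. Apply Theorem~\ref{thm:mean}(i) to $u_+$ with a small universal $r$. We obtain a universal $K\ge1$ such that
\begin{equation}\label{eq:onescale}
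\big[\,u-K[u]_{Q_1}\big]_{Q_{1/4}}\le\tfrac12[u]_{Q_1} .
\end{equation}

\smallskip\noindent\textbf{Induction.}
We claim that for all $n\ge0$, all coefficients satisfying \eqref{eq:ell} and all sub-solutions $u$ in $Q_1$,
\begin{equation}\label{eq:induction}
\fint_{Q_{4^{-n}}}u\le2K[u]_{Q_1} .
\end{equation}
This is clear for $n=0$. If it holds for $n$, apply it to the sub-solution $u-K[u]_{Q_1}$, rescaled from $Q_{1/4}$ to $Q_1$. By \eqref{eq:onescale},
\[
\fint_{Q_{4^{-n-1}}}u-K[u]_{Q_1}\le2K\cdot\tfrac12[u]_{Q_1},
\]
which is \eqref{eq:induction} for $n+1$.

\smallskip\noindent\textbf{Conclusion.}
For $z\in Q_{1/2}$, use \eqref{eq:induction} after rescaling $Q_{1/2}(z)\subset Q_1$:
\[
\fint_{Q_{4^{-n}/2}}u(z\circ\zeta)\dd\zeta\le2K[u]_{Q_{1/2}(z)}\lesssim[u]_{Q_1} .
\]
As $n\to\infty$, the left-hand side converges to $u$ in $L^2(Q_{1/2})$.
\end{proof}

\section{Logarithmic lemma and H\"older continuity}\label{sec:holder}

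\subsection{A logarithmic lemma}

Given a solution $f\ge0$ in $Q_1$ and a number $L\ge8$, set
\[
g_L=W(f),\qquad W(y)=\log(1+y)-\log(1+e^{-L}y).
\]
With $\mu=(1+y)^{-1}\ge\nu=(e^L+y)^{-1}$, we have $W'=\mu-\nu\in[0,1]$ and $-W''=\mu^2-\nu^2\ge(W')^2$. Also $W(e^L)=\log\frac{1+e^L}2\ge L/2$. Thus $g_L\in H(Q_1)$ and, by Lemma~\ref{lem:chain} with $\Phi=-W$,
\begin{equation}\label{eq:g}
\cL g_L\ge\lambda|\nabla_vg_L|^2,\qquad 0\le g_L\le\min(L,f),\qquad g_L\ge L/2\ \text{ on }\{f\ge e^L\}.
\end{equation}
With $R$ and $z^-$ as in Theorem~\ref{thm:harnack}, let $D=z^-\circ P_{6R}\subset Q_{1/2}$. The next lemma improves the trivial bound $\int_Dg_L\lesssim L$.

\begin{lemma}[Logarithmic lemma]\label{lem:log}
Let $f\ge0$ be a solution in $Q_1$ with $\inf_{Q_R}f\le1$. Then
\[
\int_Dg_L\lesssim\log L\qquad\text{for all } L\ge8 .
\]
\end{lemma}

\begin{proof}
Write $g=g_L$. For $z=(x,v,t)\in Q_{2R}$ and $\zeta=(y,w,\tau)\in D$, the components of $z^{-1}\circ\zeta$ satisfy
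\[
\tau-t\in\big(-\tfrac1{16},-\tfrac1{32}\big),\qquad |w-v|\le8R<\tfrac1{16},\qquad
|y-x-(\tau-t)v|\le224R^3+\tfrac R8<16^{-3}.
\]
Since $g\ge0$, the bound \eqref{eq:lower} with $h=\frac1{16}$ gives $M_{1/4}g\ge c\int_Dg$ on $Q_{2R}$. Next, average Theorem~\ref{thm:mean}(ii) over $t_1\in(-\frac1{16},-\frac1{32})$ and $t_2\in(-L^{-2},-\frac12L^{-2})$, as \eqref{eq:adm} allows. This gives $M_{1/4}g\le M_{1/L}g+C\log L$ on $Q_{2R}$. Therefore
\[
a:=c\int_Dg-C\log L\le M_{1/L}g\qquad\text{on } Q_{2R}.
\]
Now apply Theorem~\ref{thm:mean}(i) to the sub-solution $L-g\in[0,L]$, with $r=1/L$:
\[
\|(a-g)_+\|_{L^2(Q_{2R})}\le\|(M_{1/L}g-g)_+\|_{L^2(Q_{1/4})}\lesssim\frac1L\|L-g\|_{L^2(Q_1)}\lesssim1 .
\]
Since $a$ is a constant, $a-g$ is a sub-solution, and Theorem~\ref{thm:up} yields $a\le\inf_{Q_R}g+C\le1+C$. By the definition of $a$, this is the claim.
\end{proof}

\subsection{Improvement of oscillation}

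\begin{lemma}\label{lem:osc}
There is a universal $\delta\in(0,\frac12)$ such that $\osc_{Q_R}f\le(1-\delta)\osc_{Q_1}f$ for every bounded solution $f$ in $Q_1$.
\end{lemma}

\begin{proof}
Fix a universal $L\ge8$ so large that $L|D|/4$ exceeds the bound in Lemma~\ref{lem:log}. We may assume that $f$ is not constant and, after an affine change of $f$, that $\inf_{Q_1}f=0$ and $\sup_{Q_1}f=2e^L$. Replacing $f$ by $2e^L-f$ if necessary, we have $f\ge e^L$ on at least half of $D$. Then $\int_Dg_L\ge L|D|/4$ by \eqref{eq:g}, so Lemma~\ref{lem:log} forces $\inf_{Q_R}f>1$. Take $\delta=e^{-L}/2$.
\end{proof}

\subsection{Proof of the H\"older estimate}

\begin{proof}[Proof of Theorem~\ref{thm:holder} for $s=0$]
In this proof $C$ may depend on $\Qint$ and $\Qext$. Let $E=\|f\|_{L^2(\Qext)}$ and $\ell=\frac12\min(1,r_0-r_1)$. For $z\in\Qint$ we have $Q_{2\ell}(z)\subset\Qext$ by \eqref{eq:triangle}. Theorem~\ref{thm:up} for $\pm f$ gives $|f|\le CE$ in $Q_\ell(z)$. Define the universal exponent $\alpha\in(0,\frac13)$ by $R^{3\alpha}=1-\delta$. Lemma~\ref{lem:osc}, rescaled to the cylinders $Q_{R^n\ell}(z)$, gives
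\[
\osc_{Q_r(z)}f\le CE\,r^{3\alpha}\qquad(0<r\le\ell).
\]
Hence $f^*(z)=\lim_{r\to0}\fint_{Q_r(z)}f$ exists at every $z\in\Qint$. It equals $f$ almost everywhere, and $|f^*|\le CE$.

Let $z\neq z'$ be points of $\Qint$ with $t'\le t$. Since $z^{-1}\circ z'=(x'-x-(t'-t)v,\,v'-v,\,t'-t)$ and $\Qint$ is bounded, we have $z'\in Q_r(z)$ with $r=C|z-z'|^{1/3}$. Then $Q_{2r}(z)$ contains both $Q_r(z)$ and $Q_r(z')$. If $2r\le\ell$, it follows that
\[
|f^*(z)-f^*(z')|\le\osc_{Q_{2r}(z)}f\le CE\,|z-z'|^\alpha .
\]
If $2r>\ell$, the bound $|f^*(z)-f^*(z')|\le CE|z-z'|^\alpha$ follows from $|f^*|\le CE$.
\end{proof}

\section{Harnack inequality}\label{sec:harnack}

So far the kernel has been used at negative times. At positive times it spreads forward from a small cylinder, and this carries Lemma~\ref{lem:log} to all scales.

\subsection{How large values propagate with time}

\begin{proposition}\label{prop:density}
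Let $f\ge0$ be a solution in $Q_1$ with $\inf_{Q_R}f\le1$. For all $z\in Q_{2R}(z^-)$, $0<h\le R$ and $p\ge8$,
\[
\frac{|\{f\ge h^{-p}\}\cap Q_h(z)|}{|Q_h|}\lesssim\frac{\log p}{p}.
\]
\end{proposition}

\begin{proof}
Let $L=p\log(1/h)\ge8$, $g=g_L$ and $z'=z\circ(0,0,-9h^2)$. Since $z'\circ(y,w,t)=z\circ(y,w,t-9h^2)$, we have
\[
Q_h(z)=z'\circ\big(B_{h^3}\times B_h\times(8h^2,9h^2]\big).
\]
For the same reason, and by \eqref{eq:triangle}, $z'\circ\Sigma_t\subset z\circ P_{4R}\subset D$ for $0<t<16R^2$. In particular $(0,16R^2)$ is admissible for $z'$. We use in turn \eqref{eq:lower}, Theorem~\ref{thm:mean}(ii) and the bound $\rho\lesssim t^{-2d}$:
\[
\fint_{Q_h(z)}g\;\lesssim\;\fint_{8h^2}^{9h^2}S_tg(z')\dd t
\;\le\;\fint_{9R^2}^{16R^2}S_tg(z')\dd t+C\log\frac1h
\;\lesssim\;\int_Dg+\log\frac1h .
\]
By Lemma~\ref{lem:log}, $\int_Dg\lesssim\log L\le\log p+\log(1/h)$. Hence $\fint_{Q_h(z)}g\lesssim\log p\cdot\log(1/h)$. On the other hand, \eqref{eq:g} gives $g\ge\frac p2\log(1/h)$ wherever $f\ge h^{-p}$. Markov's inequality finishes the proof.
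\end{proof}

\subsection{Proof of the Harnack inequality}

\begin{proof}[Proof of Theorem~\ref{thm:harnack} for $s=0$]
We may divide $f$ by $\inf_{Q^+}f+\eps$ and let $\eps\to0$ at the end. It is therefore enough to show that $\inf_{Q_R}f\le1$ implies $\sup_{Q^-}f\lesssim1$.

Set $N(r)=\sup_{Q_r(z^-)}f$. Since $Q_{2R}(z^-)\subset Q_{1/2}$, Theorem~\ref{thm:up} shows that $N(2R)<\infty$. Let $R\le r<r+h\le2R$ and $z\in Q_r(z^-)$, so that $Q_h(z)\subset Q_{r+h}(z^-)$. Split $Q_h(z)$ according to whether $f<h^{-p}$ or not. Theorem~\ref{thm:up} and Proposition~\ref{prop:density} give
\[
\sup_{Q_{h/2}(z)}f\le C[f]_{Q_h(z)}\le Ch^{-p}+C\Big(\frac{\log p}p\Big)^{1/2}N(r+h),
\]
with $C$ independent of $p$. Fix a universal $p\ge8$ for which the coefficient of $N(r+h)$ is at most $\frac12$. Countably many of the cylinders $Q_{h/2}(z)$, $z\in Q_r(z^-)$, cover the interior of $Q_r(z^-)$. Thus
\[
N(r)\le\tfrac12N(r+h)+Ch^{-p}.
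\]
Apply this along the radii $r_k=2R-R/k$, $k\ge1$:
\[
N(R)\le2^{-n}N(2R)+C\sum_{k=1}^n2^{1-k}\Big(\frac{k(k+1)}R\Big)^p .
\]
The series converges to a universal constant. Letting $n\to\infty$ gives $\sup_{Q^-}f=N(R)\lesssim1$.
\end{proof}

\appendix

\section{Removing the source term}\label{app:source}

A bounded source becomes a bounded drift in one more dimension. Let $f$ be a weak solution of \eqref{eq:main} with $\sigma=\|s\|_{L^\infty}>0$. Add a position $y\in\R$ and a velocity $w\in\R$, and set
\[
\tilde f\big((x,y),(v,w),t\big)=f(x,v,t)+\sigma(1+w),\qquad
\tilde A=\begin{pmatrix}A&0\\0&\lambda\end{pmatrix},\qquad \tilde B=(B,\,s/\sigma).
\]
Then $\tilde B\cdot\nabla_{v,w}\tilde f=B\cdot\nabla_vf+s$, while the transport and diffusion terms are unchanged. So $\tilde f$ solves \eqref{eq:main} in dimension $d+1$ without source, and \eqref{eq:ell} holds with $\Lambda+1$ in place of $\Lambda$.

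For a cylinder $Q$ of radius $r$, let $\tilde Q$ be the cylinder in dimension $d+1$ with the same radius and with the same centre, placed at $y=w=0$. It projects onto $Q$, and each fibre is an open rectangle around $(0,0)$ contained in $(-r^3,r^3)\times(-r,r)$.

In $\tilde Q_1$ we have $f\le\tilde f\le f+2\sigma$. If $f\ge0$, Theorem~\ref{thm:harnack} for $\tilde f$ therefore gives
\[
\sup_{Q^-}f\le\sup_{\tilde Q^-}\tilde f\le C\inf_{\tilde Q^+}\tilde f\le C\Big(\inf_{Q^+}f+2\sigma\Big).
\]
In the setting of Theorem~\ref{thm:holder}, we have $\|\tilde f\|_{L^2(\tilde Q_{\mathrm{ext}})}\le C(d,r_0)(\|f\|_{L^2(\Qext)}+\sigma)$. Take the H\"older continuous representative of $\tilde f$ on $\tilde Q_{\mathrm{int}}$. By continuity, $\tilde f-\sigma(1+w)$ is constant on every fibre. Its restriction to $y=w=0$ is a representative of $f$ with the required estimate. This completes the proofs of Theorems~\ref{thm:holder} and~\ref{thm:harnack}.

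\section{Proof of the chain rule}\label{app:chain}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Let $\eta_\eps\ge0$ be a standard mollifier on $\R^{2d+1}$. For $F\in L^2(Q)$, extended by zero, set
\[
F_\eps(z)=\int\eta_\eps(\zeta)F(\zeta\circ z)\dd\zeta=\int\eta_\eps(\zeta\circ z^{-1})F(\zeta)\dd\zeta .
\]
This function is smooth and converges to $F$ in $L^2$. We work in a relatively compact open subset of the interior of $Q$, with $\eps$ small. There $u_\eps$ takes its values in $J$. Let $X=A\nabla_vu$ and $Y=B\cdot\nabla_vu$. Left translations commute with $T$ and $\nabla_v$, so $\nabla_vu_\eps=(\nabla_vu)_\eps$ and
\[
Tu_\eps\le\nabla_v\cdot X_\eps+Y_\eps,
\]
with equality if $u$ is a solution. In both cases of the lemma we may multiply by $\Phi'(u_\eps)$, and we obtain
\[
T\Phi(u_\eps)\le\nabla_v\cdot\big(\Phi'(u_\eps)X_\eps\big)+\Phi'(u_\eps)Y_\eps-\Phi''(u_\eps)\,X_\eps\cdot\nabla_vu_\eps .
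\]
Since $\Phi'$ is Lipschitz, $\Phi'(u_\eps)\to\Phi'(u)$ in $L^2$. Likewise $\Phi(u_\eps)\to\Phi(u)$ and $\nabla_v\Phi(u_\eps)\to\Phi'(u)\nabla_vu$ in $L^1$. Along a subsequence, $\Phi''(u_\eps)\to\Phi''(u)$ boundedly and almost everywhere, while $X_\eps\cdot\nabla_vu_\eps\to X\cdot\nabla_vu$ in $L^1$. Every term therefore converges as a distribution, which proves the inequality.

For the last assertion, take $\Phi_\eps(y)=\frac12(y+\sqrt{y^2+\eps^2})$, which is increasing and convex with bounded second derivative. Then $\Phi_\eps(u)$ is a sub-solution, and $\Phi_\eps(u)\to u_+$ in $H(Q)$ by dominated convergence.
\end{proof}

\end{document}
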